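\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exponentially accurate spectral density asymptotics for Gaussian and Laguerre $\beta$-ensembles at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
To the right of its leading support, the spectral density of a Gaussian or Laguerre $\beta$-ensemble has an exponentially small leading factor $e^{-A}$. We prove that the Borel transform of the accompanying large $N$ expansion continues analytically along the interval $[0,A)$. Its truncated Laplace transform gives the density, and the probability density of the largest eigenvalue, with relative error ${\rm O}(\beta^{-1}e^{-(1-\epsilon)A})$. This holds whenever the error is small and $A\ge C_\epsilon(1+\beta)$, with constants independent of $N$, $\beta$ and the Laguerre parameter. The exponent is best possible. The same method treats all nonnegative real moments of the characteristic polynomial on the event that there is no outlier, and gives the right tail of the Tracy--Widom $\beta$ density with exponentially small relative error.
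\end{abstract}

\section{Introduction}

By the laws of Wigner and of Marchenko and Pastur, the eigenvalues of a large Gaussian or Laguerre matrix fill out a single interval. To the right of this interval the density is exponentially small, and it governs the large deviations of the largest eigenvalue \cite{BDG01}. For the Gaussian and Laguerre $\beta$-ensembles, Forrester \cite{Fo11} determined this density up to a factor $1+{\rm o}(1)$. He wrote it as a moment of the characteristic polynomial and applied the Gaussian fluctuation formula for linear statistics \cite{Jo98,BG13}. For the Laguerre ensemble with general parameters the use of that formula was an assumption.

Much has been added since. At fixed $\beta$ and a fixed distance from the support, the method of Borot and Guionnet \cite{BG13} gives corrections to every order in $1/N$. Borot and Nadal \cite{BN12} computed them in the Gaussian case, and used them to predict the full right tail expansion of the Tracy--Widom $\beta$ law. The power law factor in that tail is due to Dumaz and Vir\'ag \cite{DV13}, and Duan \cite{Du26} has recently proved the prediction to every fixed order for each fixed $\beta$. Between the edge and the large deviation regime, the leading asymptotic form is known for $\beta=2$ \cite{EKS16}. Results for other $\beta$ in this range, at the level of the exponential rate, are given in \cite{BBBK24,Ba26}.

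In these works $\beta$ is held fixed, and the relative error is at best a power of the expansion parameter. We ask how accurately the expansion determines the density, and for which values of the parameters it does so.

Let ${\rm ME}_{\beta,N}(\omega)$ denote the probability density function (PDF) proportional to
$$
\prod_{l=1}^N\omega(\lambda_l)\prod_{1\le i<j\le N}|\lambda_j-\lambda_i|^\beta ,
$$
and let $\langle\cdot\rangle$ denote the corresponding average. Put $\theta=\beta/2$ and $u=\theta N$. The two ensembles are specified by
$$
\begin{array}{l|ccccc}
&\omega(\lambda)&\sigma(z)&\tau(z)&R&z_c\\ \hline
\text{Gaussian}&e^{-\lambda^2/2}&1&z&\sqrt u&0\\
\text{Laguerre}&\lambda^{\alpha-1}e^{-\lambda}\ \ (\lambda>0)&z&z-\alpha+\theta&\sqrt{uu'}&u+u'
\end{array}
$$
where $\alpha>0$ and $u'=u+\alpha-\theta>0$. The leading support has endpoints $z_\pm=z_c\pm2R$. For $z>z_+$ define $\nu\in(0,1)$, $y$ and $A$ by
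\begin{equation}\label{defs}
z=z_c+R(\nu+\nu^{-1}),\qquad y(z)=\sqrt{\tau^2-4u\sigma}=R(\nu^{-1}-\nu),\qquad A(z)=\int_{z_+}^z\frac{y(w)}{\sigma(w)}\,dw .
\end{equation}
Thus $y^2=(z-z_+)(z-z_-)$. We study the moments
$$
G_s(z)=\Big\langle\prod_{l=1}^N(z-\lambda_l)_+^s\Big\rangle,\qquad s\ge0,
$$
where $G_0(z)$ means the probability that all eigenvalues are less than $z$. The first two terms in the expansion of $\theta\log G_s$ are $sI$ and $L_0$, where
\begin{gather*}
I(z)=u\log\frac R\nu+\begin{cases}u\nu^2/2&\text{(Gaussian)},\\ R\nu-(u'-u)\log(1+R\nu/u')&\text{(Laguerre)},\end{cases}\\
L_0(z)=-\tfrac12s(s+\theta-1)\log(1-\nu^2).
\end{gather*}
The higher terms $L_m(z)$ are given by the explicit recurrence (\ref{rec}), (\ref{Lm}). With $\beta$, $s$, $\nu$ and $u'/u$ fixed, $A$ is proportional to $N$ and $L_m$ is proportional to $N^{-m}$. The Borel transform of the expansion is
\begin{equation}\label{B}
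B(\zeta)=\sum_{m\ge1}L_m(z)\frac{\zeta^{m-1}}{(m-1)!}.
\end{equation}

\begin{theorem}\label{T1}
There are an absolute constant $C$ and, for each $\epsilon\in(0,\frac12)$, a constant $C_\epsilon$ depending only on $\epsilon$, such that the following holds in both ensembles for all $N\ge1$, $\beta>0$, $\alpha>0$, $s\ge0$ and $z>z_+$. Write $\gamma=1+\theta+s$ and $A=A(z)$.
\begin{enumerate}
\item[\rm(i)] $|L_m|\le s\gamma\,(m-1)!\,(C\gamma/A)^m$ for $m\ge1$, and $B$ continues analytically to a neighbourhood of $[0,A)$.
\item[\rm(ii)] If $A\ge C_\epsilon\gamma$, then
\begin{equation}\label{main}
\Big|\theta\log G_s(z)-sI(z)-L_0(z)-\int_0^{(1-\epsilon)A}e^{-\zeta}B(\zeta)\,d\zeta\Big|\le e^{-(1-2\epsilon)A}.
\end{equation}
\item[\rm(iii)] If $A\ge C_\epsilon\gamma$, then for every $M\ge1$ the integral in {\rm(\ref{main})} differs from $\sum_{m=1}^{M-1}L_m$ by at most $s\gamma\,(M-1)!\,(C_\epsilon\gamma/A)^M$.
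\end{enumerate}
\end{theorem}

Let $\rho_{(1),N+1}$ be the density of ${\rm ME}_{\beta,N+1}(\omega)$, and $p_{N+1}$ the PDF of its largest eigenvalue. Set
\begin{equation}\label{two}
\rho^{\rm asym}(z)=c_N\,\omega(z)\,e^{2I(z)}(1-\nu^2)^{1-3\theta},
\end{equation}
where $c_N=\Gamma(\theta)/(\sqrt{2\pi}\,\Gamma(u+\theta))$ in the Gaussian case and $c_N=\Gamma(\theta)/(\Gamma(u+\theta)\Gamma(u+\alpha))$ in the Laguerre case. For fixed $\beta$, $\alpha$ and $z/z_+$, rescaling and Stirling's formula reduce (\ref{two}) to the asymptotic forms of \cite{Fo11}.

\begin{theorem}\label{T2}
Let $z$ lie to the right of the leading support for $N+1$ eigenvalues, and let $\tilde A$ be $A(z)$ with $N$ replaced by $N+1$. Suppose that $\tilde A\ge C_\epsilon(1+3\theta)$ and
$$
\mathcal R:=\theta^{-1}e^{-(1-2\epsilon)\tilde A}\le\tfrac14 .
$$
Then, with $s=\beta$ in {\rm(\ref{B})}, each of $\rho_{(1),N+1}(z)$ and $p_{N+1}(z)$ is of the form
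\begin{equation}\label{dens}
\rho^{\rm asym}(z)\exp\Big(\frac1\theta\int_0^{(1-\epsilon)A}e^{-\zeta}B(\zeta)\,d\zeta+\mathcal R'\Big),\qquad|\mathcal R'|\le33\,\mathcal R .
\end{equation}
Moreover, as $N\to\infty$ with $\beta$, $\alpha$ and $z/z_+>1$ fixed,
\begin{equation}\label{opt}
\rho_{(1),N+1}(z)/p_{N+1}(z)-1=e^{-(1+{\rm o}(1))A}.
\end{equation}
\end{theorem}

For fixed $\beta$ the absolute error in (\ref{dens}) is thus essentially the square of the density. By (\ref{opt}), no single expression can approximate both functions with a better exponent. The theorems reach down to the soft edge scale, include $z\to\infty$ at fixed $N$, and allow $\beta$ and $\alpha$ to vary with $N$. We do not obtain an exact resummation. That would require continuing $B$ beyond $\zeta=A$ and including further exponentially small series, and we leave it open.

In Section \ref{S2} we insert one more factor of the characteristic polynomial into $G_s$, obtain a parabolic differential equation, and solve it formally. The Borel transform of the formal solution is continued in Section \ref{S3}. In Section \ref{S4} the maximum principle shows that the true solution approaches the resummed one at the rate $e^{-A}$, which proves Theorem \ref{T1}. Section \ref{S5} contains the proof of Theorem \ref{T2} and the soft edge limit. In the Appendix we evaluate $L_1$ in the Gaussian case, and find that (\ref{two}) ceases to be asymptotically exact when $\beta$ reaches the order of $N$.

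\section{A differential equation for the moments}\label{S2}

\subsection{Exact relations}

Fixing one of $N+1$ eigenvalues at $z$, and evaluating the normalizations as Selberg integrals \cite[Ch.~4]{Fo10}, gives as in \cite{Fo11}
\begin{equation}\label{rp}
\rho_{(1),N+1}(z)=c_N\,\omega(z)\Big\langle\prod_{l=1}^N|z-\lambda_l|^\beta\Big\rangle,\qquad p_{N+1}(z)=c_N\,\omega(z)G_\beta(z).
\end{equation}
For $z$ in the interior of the support of $\omega$ introduce
$$
\Psi(z,w)=\Big\langle\prod_{l=1}^N(z-\lambda_l)_+^s(w-\lambda_l)\Big\rangle .
$$
This is a polynomial in $w$ with leading term $G_s(z)w^N$. It is positive for $w\ge z$, and $\Psi(z,z)=G_{s+1}(z)$. The following equation is of a known type. It is closely related to the differential recurrences of Selberg integral theory \cite{Fo10,FK19} and to the quantum Painlev\'e equations \cite{Na11,Ru14}. Note that $\sigma'$ is the constant $0$ or $1$.

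\begin{proposition}
For $s\ge0$,
\begin{equation}\label{pde}
\sigma(z)\Psi_z=(w-z)\big(\theta\sigma(w)\Psi_{ww}+(\theta\sigma'-\tau(w))\Psi_w+N\Psi\big)+s\sigma(w)\Psi_w .
\end{equation}
\end{proposition}

\begin{proof}
The substitution $\lambda_l\mapsto z-\lambda_l$ (Gaussian) or $\lambda_l\mapsto z\lambda_l$ (Laguerre) shows that $\Psi$ is smooth in $z$, and that both sides are analytic in $\Re s>-1$. So we may take $s>1$ and $w>z$. Multiply the integrand of $\Psi$ by $\sigma(\lambda_i)/(w-\lambda_i)$, differentiate in $\lambda_i$, integrate and sum over $i$. The result is zero, and it consists of three terms. Since $(\sigma\omega)'=(\theta\sigma'-\tau)\omega$, differentiating $\sigma\omega$ gives $(\theta\sigma'-\tau(w))\Psi_w+N\Psi$. Differentiating the product of differences and symmetrizing gives $\theta\sigma(w)\Psi_{ww}$. Differentiating $(z-\lambda_i)^s_+$ and using
$$
\frac{\sigma(\lambda)}{(w-\lambda)(z-\lambda)}=\frac1{w-z}\Big(\frac{\sigma(z)}{z-\lambda}-\frac{\sigma(w)}{w-\lambda}\Big)
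$$
gives $(s\sigma(w)\Psi_w-\sigma(z)\Psi_z)/(w-z)$.
\end{proof}

We work in the region $w\ge z$. Put $(t,x)=(z,w-z)$ in the Gaussian case and $(t,x)=(\log z,\log(w/z))$ in the Laguerre case. Then $g(x):=(w-z)/\sigma(w)$ equals $x$ or $1-e^{-x}$ respectively. In terms of $\Phi=\theta\log\Psi$ and $Q=\Phi_x$, equation (\ref{pde}) reads
\begin{equation}\label{HJ}
\Phi_t=g\,\mathcal P[Q]+(s+1)Q,\qquad\mathcal P[Q]:=Q^2-\tau(w)Q+u\sigma(w)+\theta Q_x .
\end{equation}
Let $\tilde\Phi$ be any smooth trial function, with $\tilde Q=\tilde\Phi_x$ and defect $E=\tilde\Phi_t-g\mathcal P[\tilde Q]-(s+1)\tilde Q$. Set
$$
Y=\tau(w)-2\tilde Q,\qquad\chi=\Phi-\tilde\Phi,\qquad d=\chi_x=Q-\tilde Q .
$$
Subtraction and differentiation give
\begin{align}
\chi_t&=\theta g\chi_{xx}+\big(s+1-g(Y-d)\big)\chi_x-E,\label{chi}\\
d_t&=\theta gd_{xx}+\big(s+1+\theta g'-g(Y-2d)\big)d_x+\big(g'd-(gY)_x\big)d-E_x.\label{d}
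\end{align}
At $x=0$ the second order coefficients vanish and the first order coefficients are positive. Hence at a maximum over $x\ge0$ the first two terms on the right are nonpositive, even if the maximum is at $x=0$. The maximum principle therefore needs no boundary condition there.

The smaller root of $Q^2-\tau Q+u\sigma=0$ is
$$
Q_0=\tfrac12(\tau-y)=\sigma'u+R\nu=\sigma I'.
$$
The next result is the only a priori bound that we need.

\begin{proposition}\label{Papr}
For $w\ge z>z_+$ we have $\sigma'u\le Q\le Q_0(w)$.
\end{proposition}

\begin{proof}
For $w>z$, $Q$ is an average of $\theta\sum_l\sigma(w)/(w-\lambda_l)$ over configurations with all $\lambda_l<z$. Therefore
\begin{equation}\label{triv}
\sigma'u\le Q\le u\sigma(w)/(w-z).
\end{equation}
Let $H$ be the polynomial solution of $\theta\sigma H''+(\theta\sigma'-\tau)H'+NH=0$. It is a rescaled Hermite polynomial, or a rescaled Laguerre polynomial with parameter $\alpha/\theta-1>-1$. Its zeros $w_N<\dots<w_1$ thus lie inside the support of $\omega$. On $w>w_1$ take $\tilde\Phi=\theta\log|H(w)|$. Then $\tilde Q=\theta\sum_l\sigma(w)/(w-w_l)$ is strictly decreasing, $\mathcal P[\tilde Q]=0$, $E_x=-s\tilde Q_x\ge0$ and $Y_x\ge0$.

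Fix $z_1$ and consider the region $w_N\le z\le z_1$, $w\ge z$, $w>w_1$, on which $Q$ is bounded. By (\ref{triv}), $d\le0$ at $z=w_N$. Also $d\to-\infty$ as $w\to w_1$ and $d\to0$ as $w\to\infty$, uniformly in $z$. If $d$ were positive somewhere, then for any constant $c$ the function $e^{-ct}d$ would attain a positive maximum. At that point (\ref{d}) gives
$$
cd\le d_t\le g'(d-Y)d\le g'(2Q-\tau(w))d,
$$
which is impossible for large $c$. Hence $Q\le\tilde Q$.

Finally, $\tilde Q^2-\tau\tilde Q+u\sigma=-\theta\tilde Q_x>0$. So on $w>\max(w_1,z_+)$ the function $\tilde Q$ avoids the interval $[Q_0,Q_0+y]$. It is bounded as $w\to\infty$, and so lies below $Q_0$ throughout. As $\tilde Q$ has a pole at $w_1$, it also follows that $w_1<z_+$.
\end{proof}

\subsection{The formal solution}

The Gaussian fluctuation formula used in \cite{Fo11} suggests writing
\begin{equation}\label{ans}
\Phi=I(w)+sI(z)+\varphi_0+\psi,\qquad
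\varphi_0=L_0(z)-\frac\theta2\log\big(1-\nu(w)^2\big)-s\log\big(1-\nu(z)\nu(w)\big).
\end{equation}
From $\nu'=-\nu/y$ and $w-z=R(\nu(w)-\nu(z))(1-1/(\nu(z)\nu(w)))$ we obtain
$$
y(w)\,\partial_x\varphi_0=\theta\,\partial_xQ_0(w)+s\big(Q_0(w)-Q_0(z)\big)/g .
$$
With $\varphi=\varphi_0+\psi$, equation (\ref{HJ}) is therefore equivalent to
\begin{equation}\label{vphi}
\varphi_t=g\big(\varphi_x^2-y(w)\psi_x+\theta\varphi_{xx}\big)+(s+1)\varphi_x .
\end{equation}

Now let $a=A(z)$, $b=A(w)$ and $X=b-a$, and take $(a,X)$ as independent variables. We write $y_a=y(z)$ and $y_b=y(w)$; subscripts on $y$ and $\nu$ always indicate the argument and never a derivative. Then $\partial_x=y_b\partial_X$ and $\partial_t=y_a\partial_a+(y_b-y_a)\partial_X$. With $F=\psi_X$, $f_0=\partial_X\varphi_0$ and $h=gy_b=(w-z)A'(w)$, division of (\ref{vphi}) by $y_a$ gives
\begin{equation}\label{psi}
\psi_a=k(F^2-F+\theta F_X)+\ell F+r,
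\end{equation}
where
$$
k=\frac{hy_b}{y_a},\qquad\ell=1+\frac{sy_b}{y_a}+k(\theta\,\partial_X\log y_b+2f_0),\qquad r=k(\theta\,\partial_Xf_0-f_0^2)+\ell f_0-\partial_a\varphi_0 .
$$
At $X=0$ we have $k/X=1$ and $\ell=s+1$. We also have $r=0$ there, because on the diagonal
$$
\varphi_0=-\tfrac12(s+1)(s+\theta)\log(1-\nu^2),\qquad f_0=-\tfrac12(s+\theta)\,\partial_a\log(1-\nu^2).
$$
Hence $\psi_a(a,0)=(s+1)F(a,0)$, and (\ref{psi}) becomes
$$
F=\frac rk+\theta F_X+F^2+\mathcal LF-\mathcal M\,\partial_aF,\qquad
\mathcal LF:=\frac{\ell F-(s+1)F|_{X=0}}k,\quad\mathcal MF:=\frac1k\int_0^XF\,dX'.
$$
This is solved formally by $F=\sum_{m\ge1}F_m$, with
\begin{equation}\label{rec}
F_1=\frac rk,\qquad F_{m+1}=\theta\,\partial_XF_m+\sum_{i+j=m}F_iF_j+\mathcal LF_m-\mathcal M\,\partial_aF_m .
\end{equation}
All $F_m$ are regular at $X=0$. Since $G_s$ is recovered from $\Psi$ as $w\to\infty$, we define
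\begin{equation}\label{Lm}
\psi_m(a,X)=\int_0^XF_m(a,X')\,dX'-(s+1)\int_a^\infty F_m(a',0)\,da',\qquad L_m=\psi_m(a,\infty).
\end{equation}
The convergence of these integrals is proved in the next section.

When $s=0$, an induction shows that each $F_m$ depends on $b$ alone. Indeed this is true of $F_1$, and for such a function $\mathcal LF-\mathcal M\partial_aF=(\theta\,\partial_X\log y_b+2f_0)F$. The two integrals defining $L_m$ then cancel, so that
\begin{equation}\label{s0}
L_m=0\quad\text{for }s=0 .
\end{equation}

\section{The Borel transform}\label{S3}

In this section and the next $0<\epsilon\le1/20$, and $C,c$ denote positive constants depending only on $\epsilon$. In this section $s$ may be complex, with $\gamma=1+\theta+|s|$. Put
$$
\Sigma=\{X\ne0:|\arg X|<\pi/4\},\qquad K(a,X)=(a+|X|)\,y_{a+|X|}/y_a .
$$

\subsection{Bounds on the coefficients}

The uniformity of our results comes from the following lemma.

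\begin{lemma}\label{Lgeo}
For real $b\ge a>0$,
\begin{equation}\label{real}
X\le h\le2X,\qquad h_X\ge1,\qquad(b/a)^{1/4}\le y_b/y_a\le b/a .
\end{equation}
The functions $k/X$, $X/k$, $\ell$, $r$, $f_0$ are holomorphic for $\Re a>0$, $\Re b>0$. Let $a_0>0$, $|a-a_0|<(1-\epsilon)a_0$ and $X+\epsilon a_0/2\in\Sigma$. Then, with $b_0=a_0+|X|$ and $K=K(a_0,X)$,
\begin{equation}\label{cplx}
\frac{cK}{b_0}\le\Big|\frac kX\Big|\le\frac{CK}{b_0},\qquad|\ell|\le\frac{C\gamma K}{b_0},\qquad|r|\le\frac{C\gamma^2}{a_0},\qquad|f_0|\le\frac{C\gamma}{b_0}.
\end{equation}
\end{lemma}

\begin{proof}
The function $A'$ is the geometric mean of the two functions $z-z_\pm$ (Gaussian) or $1-z_\pm/z$ (Laguerre). It is therefore increasing and concave on $[z_+,\infty)$, which gives the statements on $h$. The same argument with $z=z_+$ shows that $A(w)/A'(w)$ lies between $(w-z_+)/2$ and $w-z_+$. Also $y'(w)/y(w)$ lies between $1/(2(w-z_+))$ and $1/(w-z_+)$. So $\frac14\le d\log y/d\log A\le1$, which completes (\ref{real}).

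On the half plane $\Pi=\{\Re z>z_+\}$ we have $\Re y>0$, $\Re A'>0$ and $|\nu|<1$. In particular $A$ is injective on $\Pi$. On the boundary of $\Pi$, $\Im A'$ has the sign of $\Im z$, and so $\Re A\le0$ there. Since $A\to\infty$ as $z\to\infty$, the set $A(\Pi)$ meets $\{\Re a>0\}$ in a nonempty, open and relatively closed subset. Thus $A$ has a holomorphic inverse from $\{\Re a>0\}$ into $\Pi$.

Now $h/X$ is $A'(w)$ divided by the mean of $A'$ over the segment $[z,w]$. Hence each of
$$
\log y_a,\quad\log y_b,\quad\log(h/X),\quad\log(1-\nu_a^2),\quad\log(1-\nu_b^2),\quad\log(1-\nu_a\nu_b)
$$
is holomorphic for $\Re a,\Re b>0$, with imaginary part bounded by $\pi$. By the gradient estimate for bounded harmonic functions, their partial derivatives of order $j=1,2$ in $b$ are ${\rm O}((\Re b)^{-j})$ with an absolute constant, and likewise in $a$.

In the stated domain $\Re a\ge\epsilon a_0$ and $cb_0\le\Re b\le|b|\le2b_0$. Integrating the derivative bounds along the segment from the real point $(a_0,b_0)$ to $(a,b)$ shows that $|y_a|/y_{a_0}$, $|y_b|/y_{b_0}$ and $|h/X|$ lie between $c$ and $C$. This is the bound on $k$. The derivative bounds also give
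$$
|\partial_X\log y_b|\le C/b_0,\qquad|f_0|\le C\gamma/b_0,\qquad|\partial_Xf_0|\le C\gamma/b_0^2,\qquad|\partial_a\varphi_0|\le C\gamma^2/a_0 .
$$
As $b_0\le K\le b_0^2/a_0$, the bounds on $\ell$ and $r$ follow.
\end{proof}

In particular $K(a,X)\ge a^{-1/4}(a+|X|)^{5/4}$, and so
\begin{equation}\label{intK}
\int_0^\infty\frac{dX}{K(a,X)}\le4 .
\end{equation}

\subsection{Analytic continuation}

Let $\hat F=\sum_{m\ge1}F_m\zeta^{m-1}/(m-1)!$. With $*$ denoting convolution over the segment $[0,\zeta]$, the recurrence (\ref{rec}) says that
\begin{equation}\label{Beq}
\partial_\zeta\hat F=\theta\,\partial_X\hat F+\hat F*\hat F+\mathcal L\hat F-\mathcal M\,\partial_a\hat F,\qquad\hat F|_{\zeta=0}=F_1 .
\end{equation}
Solving such an equation by iteration in the action variable is the method of Koike and Sch\"afke for the Riccati equation of exact WKB analysis; see \cite{Iw25,Ni20}. Here there is the additional term $\mathcal M\partial_a$, which we treat by Cauchy's method of majorants. The point is to find a norm in which $\mathcal M$ has size close to $1$. This is what allows us to reach $\zeta=a$ rather than a fraction of it.

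Define the convex sets
$$
Z_a=\{\zeta:|\zeta|<(1-4\epsilon)a,\ \theta\zeta+\epsilon a/4\in\Sigma\},\qquad S_a=\{X:{\rm dist}(X,\Sigma)<\epsilon a/8\}.
$$
The set $Z_a$ increases with $a$, and contains $[0,(1-4\epsilon)a)$ and the disc $|\zeta|<\epsilon a/(8\gamma)$. The set $S_a$ contains a disc of radius $c(a+X)$ about each real $X\ge0$.

\begin{proposition}\label{PB}
The series $\hat F$ converges for small $\zeta$. It continues to a solution of {\rm(\ref{Beq})} which is holomorphic in $(\zeta,a,X,s)$ near each point with $a>0$, $\zeta\in Z_a$, $X\in S_a$. At such points
\begin{equation}\label{Fb}
|\hat F(\zeta,a,X)|\le\frac{C\gamma^2}{aK(a,X)}\,e^{C\gamma|\zeta|/a}.
\end{equation}
\end{proposition}

\begin{proof}
We work near a base point $a_0$. Dividing $a,X,\zeta,k,K$ by $a_0$, and multiplying $r$ by $a_0$ and $\hat F$ by $a_0^2$, preserves (\ref{Beq}) and the bounds on $k,\ell,r$. So we may take $a_0=1$ and write $K(X)=K(1,X)$. Throughout, $|a-1|<1-\epsilon$ and $\theta\zeta+\epsilon/4\in\Sigma$. Put
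$$
\Omega=\Sigma-\epsilon/2,\qquad\Omega_\zeta=\Omega\cap(\Omega-\theta\zeta).
$$
The set $\Omega_\zeta$ is convex, and contains $S_1$ and the closed disc $|X|\le\epsilon/8$. If $X\in\Omega_\zeta$ and $\zeta'\in[0,\zeta]$, then both $X$ and $X+\theta(\zeta-\zeta')$ lie in $\Omega_{\zeta'}$. On $\Omega_\zeta$ we solve (\ref{Beq}) in the form
\begin{equation}\label{Duh}
\hat F(\zeta,a,X)=F_1(a,X+\theta\zeta)+\int_0^\zeta\big[\hat F*\hat F+\mathcal L\hat F-\mathcal M\partial_a\hat F\big]\big(\zeta',a,X+\theta(\zeta-\zeta')\big)\,d\zeta'.
\end{equation}

\emph{The norm.} For a constant $\Lambda\ge4$ to be chosen, and $f$ holomorphic on $\Omega_\zeta$, let
$$
\mu(\xi)=\frac1{K(\xi)}\exp\Big(\Lambda\int_0^\xi\frac{d\xi'}{K(\xi')}\Big),\qquad\|f\|_\zeta=\sup_{X\in\Omega_\zeta}\frac{|f(X)|}{\mu(|X|)}.
$$
By (\ref{real}), $0\le K'\le2K/(1+\xi)\le2(1+\xi)$. Together with (\ref{intK}) this shows that $\mu$ increases on $[0,1]$, and that
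$$
\frac1K\le\mu\le\frac{e^{4\Lambda}}K,\qquad|(\log\mu)'|\le\Lambda+2,\qquad\int_0^\xi\mu\le\frac{K(\xi)\mu(\xi)}\Lambda .
$$
Let $\|f\|_\zeta\le1$ and $\delta\le\epsilon/8$. For $|X|\le\delta$ the mean $X^{-1}\int_0^Xf$ is bounded by $\mu(|X|)$, and $|X/k-1|\le C\delta$ by the Schwarz lemma. For $|X|>\delta$, (\ref{cplx}) gives $|\mathcal Mf(X)|\le C\mu(|X|)/(\delta\Lambda)$. These two constants $C$ do not depend on $\delta$ or $\Lambda$. Choosing first $\delta$ and then $\Lambda$, in terms of $\epsilon$ alone, we obtain
\begin{equation}\label{Mb}
\Big|\mathcal Mf(X)-\mathbf 1_{|X|\le\delta}\,\frac1X\int_0^Xf\Big|\le\epsilon^2\mu(|X|).
\end{equation}
The subtracted term is independent of $a$ and is bounded by $\mu(|X|)$. We also have
\begin{equation}\label{Lb}
\|\mathcal Lf\|_\zeta\le C\gamma,\qquad\|F_1\|_0\le C\gamma^2 .
\end{equation}
For $|X|\ge\epsilon/8$ this follows from (\ref{cplx}), and for smaller $X$ from the maximum modulus principle. Finally, the norm of a product is at most $C$ times the product of the norms, and the translation in (\ref{Duh}) costs at most a factor $e^{C\theta|\zeta-\zeta'|}$.

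\emph{The majorant.} Given $f=\sum_nf_n(\zeta,X)(a-1)^n$ and $U=\sum_nU_n(\xi)\eta^n$, write $f\ll U$ if $\|f_n(\zeta,\cdot)\|_\zeta\le U_n(|\zeta|)$ for all $n$ and $\zeta$. Let $W(\eta)=(1-\eta/(1-\epsilon))^{-1}$. Cauchy's inequalities in $a$, applied to (\ref{Mb}) and (\ref{Lb}), show that $F_1\ll C\gamma^2W$, and that $f\ll U$ implies
$$
\mathcal Lf\ll C\gamma WU,\qquad\mathcal M\partial_af\ll(1+\epsilon^2W)\,\partial_\eta U .
$$
Let $\hat F^{(j)}$ be the Picard iterates of (\ref{Duh}) starting from $0$. They are majorized by the series $U^{(j)}$ defined by $U^{(0)}=0$ and
$$
U^{(j+1)}=C\gamma^2e^{C\theta\xi}W+\int_0^\xi e^{C\theta(\xi-\xi')}\big[CU^{(j)}*U^{(j)}+C\gamma WU^{(j)}+(1+\epsilon^2W)\partial_\eta U^{(j)}\big]\,d\xi'.
$$
By induction these series converge for $\eta<1-\epsilon$, their coefficients increase with $j$, and $\hat F^{(j+1)}-\hat F^{(j)}\ll U^{(j+1)}-U^{(j)}$.

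For $0\le\eta\le1-2\epsilon$ we have $W\le1/\epsilon$. There every $U=U^{(j)}$ satisfies
$$
\partial_\xi U\le C\gamma U+CU*U+(1+\epsilon)\partial_\eta U .
$$
Put $V(\xi)=U(\xi,1-2\epsilon-(1+\epsilon)\xi)$ for $0\le\xi\le1-4\epsilon$; the second argument is then at least $\epsilon$. Since $U$ increases in $\eta$, we get $V'\le C_1(\gamma V+V*V)$ and $V(0)\le C_1\gamma^2$, with $C_1$ depending only on $\epsilon$. Let $p=4C_1\gamma$ and $J(\xi)=\int_0^\xi e^{-p\xi'}V(\xi')\,d\xi'$. Integration gives
$$
e^{-p\xi}V(\xi)+pJ\le C_1(\gamma^2+\gamma J+J^2).
$$
So $J$ cannot reach the value $\gamma$, and $V(\xi)\le3C_1\gamma^2e^{p\xi}$ uniformly in $j$.

The iterates therefore converge, locally boundedly, for $\zeta\in Z_1$, $|a-1|<\epsilon$ and $X\in\Omega_\zeta$. They are polynomials in $s$, so the limit is holomorphic in all the variables. It satisfies (\ref{Beq}) and, at $a=1$, the bound (\ref{Fb}). By (\ref{Beq}) its Taylor coefficients at $\zeta=0$ are those given by (\ref{rec}). The solutions built from different base points thus agree.
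\end{proof}

In accordance with (\ref{Lm}), define
$$
\hat\psi(\zeta,a,X)=\int_0^X\hat F(\zeta,a,X')\,dX'-(s+1)\int_a^\infty\hat F(\zeta,a',0)\,da'.
$$
By (\ref{Fb}) and (\ref{intK}), for $\zeta\in Z_a$ and $X\in S_a$ or $X=+\infty$,
\begin{equation}\label{psib}
|\hat\psi|\le C(1+|s|)\gamma^2a^{-1}e^{C\gamma|\zeta|/a}.
\end{equation}
Cauchy's inequalities in $\zeta$ now justify (\ref{Lm}), and $B(\zeta)=\hat\psi(\zeta,A,\infty)$. By (\ref{s0}), $B$ vanishes at $s=0$. The Schwarz lemma on $|s|\le1$ then improves (\ref{psib}) to
\begin{equation}\label{Bb}
|B(\zeta)|\le C|s|\gamma^2A^{-1}e^{C\gamma|\zeta|/A},\qquad\zeta\in Z_A .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}, {\rm(i)} and {\rm(iii)}]
Cauchy's inequalities on $|\zeta|=\varrho:=\epsilon A/(16\gamma)$, with $\epsilon=1/20$, give the bound on $L_m$. The continuation along $[0,A)$ follows because $\epsilon$ is arbitrary.

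For (iii), write $\epsilon_0$ for the parameter in the theorem and take $\epsilon=\epsilon_0/10$. Let $B_M$ be the sum of the first $M-1$ terms of (\ref{B}). If $A/\gamma$ is large enough, then for all $\zeta\ge0$
$$
\big|\mathbf 1_{\zeta\le(1-\epsilon_0)A}\,B(\zeta)-B_M(\zeta)\big|\le Cs\gamma^2A^{-1}(2\zeta/\varrho)^{M-1}e^{\zeta/2}.
$$
For $\zeta\le\varrho/2$ this is the Taylor remainder estimate. For larger $\zeta$ it holds for the two terms separately. Integration against $e^{-\zeta}$ gives (iii).
\end{proof}

\section{The remainder}\label{S4}

From now on $s\ge0$ and $a\ge a_*$, where $a_*$ is $\gamma$ times a sufficiently large constant depending on $\epsilon$. Any factor $Ca^j\gamma^je^{C\gamma}$ with $j$ bounded is then at most $e^{\epsilon a}$. We use this repeatedly.

\subsection{The resummed solution}

Let $\kappa=1-5\epsilon$ and
$$
\tilde\psi=\int_0^{\kappa a}e^{-\zeta}\hat\psi\,d\zeta,\qquad\tilde F=\tilde\psi_X=\int_0^{\kappa a}e^{-\zeta}\hat F\,d\zeta .
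$$
As the trial function $\tilde\Phi$ in (\ref{chi}), (\ref{d}) we take (\ref{ans}) with $\psi$ replaced by $\tilde\psi$.

\begin{lemma}\label{Ltrial}
For $a\ge a_*$ and $x\ge0$,
\begin{gather}
|E|\le y_ae^{-(1-6\epsilon)a},\qquad|E_x|\le y_a^2e^{-(1-6\epsilon)a},\label{Eb}\\
|\tilde Q-Q_0(w)|\le\epsilon y_a,\qquad Y\ge(1-\epsilon)y_b,\qquad(gY)_x\ge(1-\epsilon)y_b.\label{Yb}
\end{gather}
As $x\to\infty$, locally uniformly in $a$, we have $d\to0$ and
\begin{equation}\label{lim}
\chi\to\theta\log G_s(z)-sI(z)-L_0(z)-\int_0^{\kappa a}e^{-\zeta}B(\zeta)\,d\zeta .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Beq}), $\partial_a\hat\psi=k(\hat F*\hat F-\partial_\zeta\hat F+\theta\partial_X\hat F)+\ell\hat F$ and $k\hat F|_{\zeta=0}=r$. Integrate against $e^{-\zeta}$, using one integration by parts. The defect of $\tilde\psi$ in (\ref{psi}), which is $E/y_a$, is found to be
$$
\frac E{y_a}=e^{-\kappa a}\big(\kappa\hat\psi-k\hat F\big)\Big|_{\zeta=\kappa a}-k\iint_{\substack{0\le\zeta_1,\zeta_2\le\kappa a\\ \zeta_1+\zeta_2>\kappa a}}e^{-\zeta_1-\zeta_2}\hat F(\zeta_1)\hat F(\zeta_2)\,d\zeta_1d\zeta_2 .
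$$
On $S_a$ we have $|k|\le CK$. By (\ref{Fb}) and (\ref{psib}) the right side is at most $C\gamma^4e^{C\gamma}e^{-\kappa a}$ there. By Cauchy's inequality, at real $X\ge0$ its $X$ derivative obeys the same bound divided by $b$. Since $\partial_x=y_b\partial_X$ and $y_b/b\le y_a/a$, (\ref{Eb}) follows.

Put $f=f_0+\tilde F$. By (\ref{cplx}) and (\ref{Fb}), $|f|\le C\gamma/(a+|X|)$ on $S_a$. Hence for real $X\ge0$ we have $|f|\le\epsilon a/(8b)$ and $|f_X|\le\epsilon/(8b)$. Now
$$
\tilde Q=Q_0(w)+y_bf,\qquad Y=y_b(1-2f),\qquad(gY)_x=y_b\big(h_X(1-2f)-2hf_X\big),
$$
so (\ref{Yb}) follows from (\ref{real}).

As $x\to\infty$, both $Q$ and $Q_0(w)$ tend to $\sigma'u$, while $\partial_x\varphi_0\to0$ and $y_b\tilde F={\rm O}(1/b)$. Thus $d\to0$. Lastly $\Phi-u\log w\to\theta\log G_s$, $I(w)-u\log w\to0$ and $\varphi_0\to L_0$, which gives (\ref{lim}).
\end{proof}

\subsection{Comparison with the true solution}

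We first show that $d$ is exponentially small. The evolution is run outwards, starting from a point much closer to the edge than the point of interest.

\begin{proposition}\label{Pd}
Let $D(a)=\sup_{x\ge0}|d|$. For $a\ge a_*/\epsilon$,
\begin{equation}\label{Db}
D(a)\le y_ae^{-(1-7\epsilon)a},\qquad\big|\chi|_{x=0}\big|\le2(s+2)e^{-(1-7\epsilon)a}.
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{Papr} and (\ref{Yb}) give $-R-\epsilon y_a\le d\le\epsilon y_a$ for $a\ge a_*$. Where $D>0$ the supremum is attained and $D$ is locally Lipschitz. We claim that at a point where $|d|=D$,
\begin{equation}\label{claim}
(gY)_x-g'd\ge\max\{(1-2\epsilon)y_a,\ D/3\}.
\end{equation}
If $d>0$ this follows from (\ref{Yb}) and $D\le\epsilon y_a$. If $d<0$, the left side is at least $(1-\epsilon)y_b+g'D$. This suffices unless $g'<1/3$, which happens only in the Laguerre case with $x>1$. In that case $y_b\ge w-z_+\ge(e-1)z$, while $D\le R+\epsilon y_a\le z$, so (\ref{claim}) holds again.

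Evaluating (\ref{d}) at such a point, and using $da/dt=y_a$ and (\ref{Eb}), we find that almost everywhere
\begin{equation}\label{ode}
D'(a)\le-\max\Big\{1-2\epsilon,\ \frac D{3y_a}\Big\}D+y_ae^{-(1-6\epsilon)a}.
\end{equation}
Fix $a_0\ge a_*/\epsilon$ and put $a_1=\epsilon a_0$. On $[a_1,a_0]$ we have $y_a\le y_{a_0}$. The second alternative in (\ref{ode}) gives
$$
D(a)\le y_{a_0}\Big(\frac3{a-a_1}+a-a_1\Big),
$$
whatever the value of $D(a_1)$. In particular $D(a_1+1)\le4y_{a_0}$. The first alternative, used from $a_1+1$ onwards, then gives
$$
D(a_0)\le y_{a_0}\big(12e^{-(1-3\epsilon)a_0}+a_0e^{-(1-6\epsilon)a_0}\big)\le y_{a_0}e^{-(1-7\epsilon)a_0}.
$$

On $x=0$, (\ref{chi}) reads $\chi_t=(s+1)d-E$, so that $|d\chi/da|\le(s+2)e^{-(1-7\epsilon)a}$ there. As $z\to\infty$, both $\Phi|_{x=0}=\theta\log G_{s+1}$ and $\tilde\Phi|_{x=0}$ equal $(s+1)u\log z+{\rm o}(1)$. Integration from $a=\infty$ gives the second bound.
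\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}\,{\rm(ii)}]
It remains to pass from (\ref{Db}) to a bound on $\chi$ that is uniform in $x$. Fix $a_0\ge a_*/\epsilon+1$, and put $\varepsilon_1=e^{-(1-7\epsilon)(a_0-1)}$ and $\bar y=y_{a_0-1}$. On $a_0-1\le a\le a_0$, $x\ge0$, consider
$$
\bar\chi=\varepsilon_1\big(\bar y\,(a_0-a)^4x+C_0a_0(a-a_0+2)\big),
$$
where $C_0$ is a large absolute constant. By (\ref{Db}), $|\chi|\le\bar\chi$ at $a=a_0-1$.

In (\ref{chi}) we have $|E|\le\varepsilon_1y_a$ and $g(Y-d)\ge(1-2\epsilon)h\ge X/2$. Since $y_a\ge\bar y$, the functions $\bar\chi$ and $-\bar\chi$ are a supersolution and a subsolution of (\ref{chi}) provided that
\begin{equation}\label{sup}
C_0a_0\ge s+2+4(a_0-a)^3y_ax-\tfrac12(a_0-a)^4X .
\end{equation}
By (\ref{real}),
$$
y_ax=\int_a^b\frac{y_a}{y_{b'}}\,db'\le\frac43a^{1/4}X^{3/4}.
$$
With $\xi=(a_0-a)^4X$, the last two terms in (\ref{sup}) are thus at most $\frac{16}3a^{1/4}\xi^{3/4}-\frac12\xi$, which is bounded by an absolute constant times $a$. So (\ref{sup}) holds for large $C_0$.

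By (\ref{lim}) $\chi$ is bounded, while $\bar\chi\to\infty$ as $x\to\infty$ for $a<a_0$. The maximum principle gives $|\chi|\le\bar\chi$ throughout. At $a=a_0$ this says that $|\chi|\le2C_0a_0\varepsilon_1\le e^{-(1-8\epsilon)a_0}$ for all $x$. The same bound then holds for the limit in (\ref{lim}).

Finally, let $\epsilon_0$ be the parameter in the theorem, and take $\epsilon=\epsilon_0/10$ and $a_0=A$. By (\ref{Bb}), lowering the limit of integration from $\kappa A$ to $(1-\epsilon_0)A$ changes the integral by at most $C\gamma^3e^{C\gamma}e^{-(1-\epsilon_0)A}$. The two errors together are at most $e^{-(1-2\epsilon_0)A}$.
\end{proof}

\section{The density and the largest eigenvalue}\label{S5}

By (\ref{rp}), Theorem \ref{T1} applies directly to $p_{N+1}$. In \cite{Fo11} this PDF is identified with the density by an appeal to asymptotic independence. The following inequality makes the identification quantitative for all values of the parameters.

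\begin{proposition}\label{Prp}
Let $T=\int_z^\infty p_{N+1}$. If $T\le1/4$, then
$$
p_{N+1}(z)\le\rho_{(1),N+1}(z)\le(1+32T)\,p_{N+1}(z).
$$
\end{proposition}

\begin{proof}
We first show that the probability of at least $j$ eigenvalues above $z$ is at most $T^j$. This is a matrix version of a renewal argument in \cite{RRV11}. By \cite{DE02}, the Gaussian eigenvalues are those of a symmetric tridiagonal matrix $\mathbf J$ with independent entries. The Laguerre eigenvalues are the squared singular values of a bidiagonal matrix with independent entries. Their square roots are therefore the positive eigenvalues of such a matrix $\mathbf J$, of twice the size and with zero diagonal.

Suppose that $\mathbf J$ has at least $j$ eigenvalues above the given level. Let $i$ be the least index for which the leading $i\times i$ block has an eigenvalue above that level. Deleting row and column $i$ leaves two blocks, and the first has no eigenvalue above the level. By interlacing, the second has at least $j-1$. For each value of $i$, the second block is independent of the event that this is the least index. By interlacing again, it has no more eigenvalues above the level than $\mathbf J$ has. The bound $T^j$ follows by induction.

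Next pass to the variable $t$, equal to $z$ or $\log z$, and regard $T$ as a function of $t$. The joint PDF of the ordered eigenvalues is log-concave in these variables, for all $\beta,\alpha>0$. Marginals of log-concave functions are log-concave \cite{Pr73}, so the PDF $\pi_j$ of the $j$-th largest eigenvalue is log-concave. Consequently $\pi_1/T$ is increasing, and $\pi_j(t)/\int_{-\infty}^t\pi_j$ is decreasing.

Choose $t'<t$ with $T(t')=2T$, where $T=T(t)$. On $[t',t]$ these two monotonicity properties give $\pi_1\le2\pi_1(t)$ and $\pi_j\ge(1-2T)\pi_j(t)$. Integrating over this interval,
$$
T\le2(t-t')\pi_1(t),\qquad(t-t')(1-2T)\pi_j(t)\le(2T)^j .
$$
Hence $\sum_{j\ge2}\pi_j(t)/\pi_1(t)\le8T/(1-2T)^2\le32T$. The density is $\sum_{j\ge1}\pi_j$, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
As $\tau$ does not depend on $N$, (\ref{defs}) shows that $\tilde A\le A$. So (\ref{rp}) and (\ref{main}) with $s=\beta$ give (\ref{dens}) for $p_{N+1}$, with $|\mathcal R'|\le\mathcal R$. Now apply (\ref{main}) with $s=0$ and $N+1$ eigenvalues. By (\ref{s0}) it says that $T\le-\log(1-T)\le\mathcal R$. Proposition \ref{Prp} then gives (\ref{dens}) for the density.

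In the regime of (\ref{opt}), $A$ is of order $N$ and changes by ${\rm O}(1)$ when $N$ changes by $1$. The upper bound in (\ref{opt}) has therefore just been proved. We have $(\log\omega+2I)'=-A'+(\theta-1)\sigma'/z$, and Stirling's formula gives $c_N\omega(z_+)e^{2I(z_+)}=N^{{\rm O}(1)}$. Thus $p_{N+1}(z)$ and $p_N(z)$ both equal $e^{-A}N^{{\rm O}(1)}$. The difference $\rho_{(1),N+1}-p_{N+1}$ is at least the PDF of the second largest eigenvalue, which is
$$
c_Nc_{N-1}\,\omega(z)\int_z^\infty\omega(w)(w-z)^\beta\Big\langle\prod_{l=1}^{N-1}(z-\lambda_l)_+^\beta(w-\lambda_l)_+^\beta\Big\rangle_{{\rm ME}_{\beta,N-1}(\omega)}dw .
$$
Using $w-\lambda_l\ge z-\lambda_l$ and the Cauchy--Schwarz inequality, this is at least
$$
\frac{c_N}{c_{N-1}}\,p_N(z)^2\int_z^\infty\frac{\omega(w)}{\omega(z)}(w-z)^\beta\,dw=e^{-2A}N^{{\rm O}(1)}.
$$
This gives the lower bound in (\ref{opt}).
\end{proof}

Because the constants do not depend on $N$, we may pass to the soft edge limit. Let $p^{\rm soft}$ be the Tracy--Widom $\beta$ density. By \cite{RRV11}, it gives the limiting law of $v$ when the largest Gaussian eigenvalue is written as $z=z_++\theta^{1/2}N^{-1/6}v$.

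\begin{corollary}
For each $\beta>0$ there is a function $B^{\rm soft}$, analytic in a neighbourhood of $[0,1)$, with the following property. If $A=\frac23\beta v^{3/2}>C_\epsilon(1+3\theta)$, then
$$
p^{\rm soft}(v)=\frac{\Gamma(1+\beta/2)}{\pi(4\beta)^{\beta/2}}\,v^{1/2-3\beta/4}\exp\Big(-A+\int_0^{1-\epsilon}e^{-A\xi}B^{\rm soft}(\xi)\,d\xi+\mathcal R'\Big),
$$
where $|\mathcal R'|\le\theta^{-1}e^{-(1-2\epsilon)A}$.
\end{corollary}

\begin{proof}
Let $N\to\infty$ with $v$ fixed. Then $A(z)\to\frac23\beta v^{3/2}$ and $1-\nu^2\sim2N^{-1/3}v^{1/2}$. By Stirling's formula, $\theta^{1/2}N^{-1/6}\rho^{\rm asym}(z)$ tends to the stated prefactor times $e^{-A}$.

Locally uniformly in $\Re a>0$, the functions $y_a$ and $1-\nu_a$ become proportional to $a^{1/3}$, and $z-z_+$ becomes proportional to $a^{2/3}$. Hence $k$, $\ell$, $r$ converge to homogeneous functions of $(a,X)$ of degrees $1$, $0$, $-1$. By (\ref{rec}), $F_m$ converges to a homogeneous function of degree $-m-1$. Dominated convergence, justified by (\ref{Fb}), shows that $L_m$ tends to a multiple of $A^{-m}$. By (\ref{Bb}) and Vitali's theorem, $B(\zeta)/\theta$ then converges to a function of the form $A^{-1}B^{\rm soft}(\zeta/A)$, locally uniformly near $[0,A)$.

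The rescaled $p_{N+1}$ are log-concave and converge weakly to a law whose support is $\mathbb R$. They therefore converge pointwise to its density (see e.g.\ \cite{CS10}). It remains to take the limit in (\ref{main}).
\end{proof}

The prefactor is the one found in \cite{Fo11}. Watson's lemma applied to the integral gives an expansion to all orders, and integrating this in $v$ gives the tail expansion of \cite{BN12,Du26}. The corollary shows in addition that the coefficients determine $p^{\rm soft}$ up to an exponentially small relative error.

\appendix
\section{Appendix: the first correction in the Gaussian case}

By (\ref{vphi}),
$$
y_ar=g\big((\partial_x\varphi_0)^2+\theta\,\partial_x^2\varphi_0\big)+(s+1)\partial_x\varphi_0-\partial_t\varphi_0 .
$$
Dividing by $y_ak=gy_b^2$, letting $x\to0$ and substituting (\ref{ans}) gives, in the Gaussian case,
\begin{align*}
y^2F_1(a,0)&=\big[(\partial_x\varphi_0)^2+(\theta+s+1)\partial_x^2\varphi_0-\partial_t\partial_x\varphi_0\big]_{x=0}\\
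&=\frac u{y^4}\big((s+\theta)^2(3+2\nu^2)-s(s+\theta+1)\big).
\end{align*}
The function $\psi_1(a,0)$ now follows from (\ref{Lm}) and $da=-y^2\,d\nu/\nu$.

Fix $\beta$, $s$, $\nu$ and let $N\to\infty$. By (\ref{Db}) and (\ref{psib}), the term of order $1/u$ in $\theta\log G_{s+1}$ is $\psi_1(a,0)$. By Theorem \ref{T1} it is also $L_1$ with $s$ replaced by $s+1$. Both are polynomials in $s$, so they agree identically. Carrying out the integration,
$$
L_1=-\frac{s\nu^4}{12u(1-\nu^2)^3}\Big((s+\theta-1)^2(9+\nu^2)-(s-1)(s+\theta)(3-\nu^2)\Big).
$$
For $s=\beta$ this reads
\begin{equation}\label{L1}
\frac{L_1}\theta=-\frac{\nu^4}{6u(1-\nu^2)^3}\Big(63\theta^2-45\theta+9+(15\theta^2-9\theta+1)\nu^2\Big).
\end{equation}
As a check, the soft edge limit of (\ref{L1}) is $-(39\beta^2-54\beta+20)/(48\beta v^{3/2})$. After integration in $v$ this gives the first tail coefficient $-(39\beta^2-18\beta+20)/(48\beta)$ of \cite{BN12,Du26}.

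The last factor in (\ref{L1}) is linear in $\nu^2$. At $\nu=0$ and at $\nu=1$ it is a quadratic in $\theta$ with negative discriminant. It is therefore bounded above and below by positive multiples of $(1+\theta)^2$.

\begin{corollary}
In the Gaussian ensemble fix $z/z_+>1$, and let $\beta$ depend on $N$ with $N\beta/\log N\to\infty$. Then $\log(\rho_{(1),N+1}(z)/\rho^{\rm asym}(z))$ is asymptotic to {\rm(\ref{L1})}, which is negative and of exact order $(1+\beta)^2/(N\beta)$. In particular, $\rho_{(1),N+1}(z)\sim\rho^{\rm asym}(z)$ if and only if $\beta/N\to0$.
\end{corollary}

\begin{proof}
Here $A$ and $\tilde A$ are of order $u$, and $\gamma/u\to0$. Use (\ref{dens}) and Theorem \ref{T1}(iii) with $M=2$. The errors are ${\rm O}(\gamma^3/u^2)$ and ${\rm O}(Ne^{-cu}/u)$, and both are ${\rm o}(\gamma^2/u)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba26}
J.~Baslingker, \emph{Optimal upper tail estimates for the edge eigenvalues of $\beta$-ensembles}, arXiv:2610.11239.

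\bibitem{BBBK24}
J.~Baslingker, R.~Basu, S.~Bhattacharjee and M.~Krishnapur, \emph{Optimal tail estimates in $\beta$-ensembles and applications to last passage percolation}, arXiv:2405.12215.

\bibitem{BDG01}
G.~Ben Arous, A.~Dembo and A.~Guionnet, \emph{Aging of spherical spin glasses}, Probab. Theory Related Fields \textbf{120} (2001), 1--67.

\bibitem{BG13}
G.~Borot and A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Commun. Math. Phys. \textbf{317} (2013), 447--483.

\bibitem{BN12}
G.~Borot and C.~Nadal, \emph{Right tail asymptotic expansion of Tracy--Widom beta laws}, Random Matrices Theory Appl. \textbf{1} (2012), 1250006.

\bibitem{CS10}
M.~Cule and R.~Samworth, \emph{Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density}, Electron. J. Stat. \textbf{4} (2010), 254--270.

\bibitem{Du26}
X.~Duan, \emph{Tail asymptotics of the Tracy--Widom $\beta$ distribution to all orders}, arXiv:2612.41254.

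\bibitem{DV13}
L.~Dumaz and B.~Vir\'ag, \emph{The right tail exponent of the Tracy--Widom $\beta$ distribution}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{49} (2013), 915--933.

\bibitem{DE02}
I.~Dumitriu and A.~Edelman, \emph{Matrix models for beta ensembles}, J. Math. Phys. \textbf{43} (2002), 5830--5847.

\bibitem{EKS16}
P.~Eichelsbacher, T.~Kriecherbauer and K.~Sch\"uler, \emph{Precise deviations results for the maxima of some determinantal point processes: the upper tail}, SIGMA \textbf{12} (2016), 093.

\bibitem{Fo10}
P.J.~Forrester, \emph{Log-gases and random matrices}, Princeton University Press, Princeton, NJ, 2010.

\bibitem{Fo11}
P.J.~Forrester, \emph{Spectral density asymptotics for Gaussian and Laguerre $\beta$-ensembles in the exponentially small region}, J. Phys. A \textbf{45} (2012), 075206; arXiv:1111.1350.

\bibitem{FK19}
P.J.~Forrester and S.~Kumar, \emph{Recursion scheme for the largest $\beta$-Wishart--Laguerre eigenvalue and Landauer conductance in quantum transport}, arXiv:1906.12074.

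\bibitem{Iw25}
K.~Iwaki, \emph{Les Houches lectures on exact WKB analysis and Painlev\'e equations}, arXiv:2512.17599.

\bibitem{Jo98}
K.~Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. \textbf{91} (1998), 151--204.

\bibitem{Na11}
H.~Nagoya, \emph{Hypergeometric solutions to Schr\"odinger equations for the quantum Painlev\'e equations}, J. Math. Phys. \textbf{52} (2011), 083509.

\bibitem{Ni20}
N.~Nikolaev, \emph{Exact solutions for the singularly perturbed Riccati equation and exact WKB analysis}, arXiv:2008.06492.

\bibitem{Pr73}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{RRV11}
J.~Ram\'{\i}rez, B.~Rider and B.~Vir\'ag, \emph{Beta ensembles, stochastic Airy spectrum, and a diffusion}, J. Amer. Math. Soc. \textbf{24} (2011), 919--944.

\bibitem{Ru14}
I.~Rumanov, \emph{Beta ensembles, quantum Painlev\'e equations and isomonodromy systems}, arXiv:1408.3847.

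\end{thebibliography}

\end{document}
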